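# A short proof of the Poisson approximation of random lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klartag proved that a random lattice in $\mathbb R^n$, restricted to a set $S$ of volume at most $cn$ with $S\cap(-S)=\emptyset$, is exponentially close in total variation to a Poisson process. We give a short proof with an explicit bound. The only fact about random lattices that it uses is the classical mean value formula for linearly independent vectors.

## 1. Introduction

Let $n\ge2$. Let $L\subset\mathbb R^n$ be a Haar-random lattice of covolume one, and let $P\subset\mathbb R^n$ be a Poisson process of intensity one.

**Theorem.** *Let $S\subset\mathbb R^n$ be a Borel set with $S\cap(-S)=\emptyset$ and volume $0<\lambda<\infty$. Then*
$$
d_{TV}(L\cap S,\;P\cap S)\le 96\,e^{6\lambda}\,2^{-n/8}.
$$
*In particular, the distance is at most $96\,e^{-n/40}$ whenever $\lambda\le n/100$.*

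Here $d_{TV}$ is the supremum of $|\mathbb P(L\cap S\in\mathcal A)-\mathbb P(P\cap S\in\mathcal A)|$ over Borel families $\mathcal A$ of finite subsets of $S$. The theorem contains Klartag's theorem [5, Theorem 1.1], which gives the bound $Ce^{-c'n}$ for $\lambda<cn$ and is proved there with $c=1/200$.

### Previous work

Poisson behaviour of random lattices goes back to Rogers [10] and Schmidt [11]. Södergren [14] proved a Poisson limit theorem for the lengths of the short vectors. For $\lambda\le cn$, Schmidt [11] estimated the probability that $L\cap S$ is empty, and Kim [4] estimated the distribution of $|L\cap S|$. Klartag [5] obtained the total variation bound for the whole process.

Besides the mean value formula (1) below, Klartag's proof has three ingredients:

- a variant of Schmidt's sieve, which alternates between sets of rank deficiency zero and at most one, and is proved by monotonicity and summation by parts;
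- Schmidt's estimate [11, Theorem 3] for sets of rank deficiency one, which is quoted without proof and rests on Rogers' formula and integral estimates for dependent tuples [9, 10];
- Kim's theorem that $L\cap S$ is small and linearly independent with high probability.

Recently Mehra [8, Proposition A.1] proved an analogue for the lengths of vectors in a different ensemble, random Narain lattices. That argument restricts inclusion–exclusion to independent sets of bounded size, as we do. It controls the error by charging $3^j$ to covering sets of size $j$ and applying a separate span estimate.

### What is new

The contribution is a simpler proof, which assumes none of the three ingredients above.

1. The sieve is replaced by a single pairing of terms (Lemma 1). It gives a two-sided bound for an arbitrary event, and applies to $L$ and $P$ alike. No Bonferroni inequalities, parity cases or decomposition of the event by cardinality are needed, and neither is Kim's theorem.
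2. The estimate for dependent vectors is proved in full from (1) (Lemmas 2 and 3). Its analytic part needs only Hölder's inequality and a $3\times3$ determinant. It uses neither symmetrization nor the sharp Young inequality.

### The mean value formula

For $\Lambda=L$ and for $\Lambda=P$, for $1\le k<n$, and for every integrable Borel function $g$ on $(\mathbb R^n)^k$,
$$
\mathbb E\sum_{\substack{x_1,\dots,x_k\in\Lambda\\ \text{linearly independent}}} g(x_1,\dots,x_k)=\int_{(\mathbb R^n)^k} g. \tag{1}
$$
For $L$, this was stated by Siegel [13] and proved by Rogers [9]; see also [12, equation (3)]. For $P$, it is the standard formula for sums over distinct points [6, Chapter 4]. Indeed, that formula also shows that almost surely every set of at most $n$ points of $P$ is linearly independent, because dependent tuples form a null set.

The case $k=1$ shows that $L\cap S$ and $P\cap S$ are almost surely finite. Note that $0\notin S$. Throughout, we write
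$$\varepsilon=2^{-n/8}.$$

## 2. Inclusion–exclusion over independent sets

Call a set $X\subseteq S$ *good* if it is linearly independent and $|X|<n$. These are the sets that (1) can count. The empty set is good, and subsets of good sets are good.

Let $B\subseteq S$ be finite. Call $X\subseteq B$ *blocked* if $X$ is good but $X\cup\{y\}$ is not good for some $y\in B$. Let $b_k(B)$ be the number of blocked subsets of size $k$.

**Lemma 1.** *Let $\mathcal A$ be a family of finite subsets of $S$, and put*
$$
F(B)=\sum_{\substack{X\subseteq B\\ X\text{ good}}}\ \sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,1_{\mathcal A}(Y).
$$
*Then for every finite $B\subseteq S$,*
$$
|F(B)-1_{\mathcal A}(B)|\le 2\sum_{k\ge0}2^k\,b_k(B).
$$

*Proof.* Put $R=\sum_k2^kb_k(B)$. This is the number of pairs $(X,Y)$ with $X$ blocked and $Y\subseteq X$.

Fix $Y\subsetneq B$ and choose $y\in B\setminus Y$. Pair each set $X$ satisfying $Y\subseteq X\subseteq B\setminus\{y\}$ with $X\cup\{y\}$. If both sets are good, their terms cancel. If exactly one is good, then it is $X$, and $X$ is blocked. Hence the terms with $Y\ne B$ contribute at most $R$ to $F(B)$ in absolute value.

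If $B$ is good, the remaining term $Y=B$ equals $1_{\mathcal A}(B)$. If $B$ is not good, this term is absent. In that case a maximal good subset of $B$ is blocked, so $1_{\mathcal A}(B)\le1\le R$. ∎

The pairing is the classical one behind inclusion–exclusion and Whitney's broken circuit theorem [15].

## 3. Three-term relations are rare

**Lemma 2.** *Let $T=-T\subset\mathbb R^n$ be a Borel set of finite volume $V$. For every $w\in\mathbb R^n$,*
$$
\operatorname{Vol}\{(x,y)\in T^2:\ x+y+w\in T\}\le\varepsilon V^2 .
$$

*Proof.* Let $r=1_T*1_T$, so that $\int r=V^2$. Put
$$
Q=\{(x,y,z)\in T^3:\ x+y+z\in T\},
$$
$$
r_1=r(x+y),\qquad r_2=r(y+z),\qquad r_3=r(z+x).
$$
Given $u=x+y$, membership in $Q$ means that $x$ and $-z$ both lie in $T\cap(u-T)$, a set of volume $r(u)$. Thus
$$
\int_Q\varphi(x+y)\,dx\,dy\,dz=\int_{\mathbb R^n}\varphi(u)\,r(u)^2\,du
$$
for every Borel function $\varphi\ge0$. Since $Q$ is invariant under permutations of $x,y,z$, it follows that each $r_i$ is positive almost everywhere on $Q$, and that
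$$
\operatorname{Vol}(Q)=\int r^2,\qquad \int_Q\frac1{r_i}=\int r=V^2\quad(i=1,2,3).
$$
The map $(x,y,z)\mapsto(x+y,\,y+z,\,z+x)$ has Jacobian $2^n$, so
$$
\int_Q r_1r_2r_3\le\int_{\mathbb R^{3n}}r_1r_2r_3=2^{-n}V^6 .
$$
Apply Hölder's inequality on $Q$ to the identity $1=(r_1r_2r_3)^{1/4}\,r_1^{-1/4}r_2^{-1/4}r_3^{-1/4}$. This gives
$$
\int r^2=\operatorname{Vol}(Q)\le(2^{-n}V^6)^{1/4}(V^2)^{3/4}=\varepsilon^2V^3 .
$$
The volume in the statement equals $\int r(u)1_T(u+w)\,du$. By Cauchy–Schwarz, this is at most $(\varepsilon^2V^3)^{1/2}V^{1/2}=\varepsilon V^2$. ∎

The inequality itself is known with a better constant; see the remark in Section 5. The argument above is in the spirit of the sum–difference estimates of Katz and Tao [3]. Manners [7] gave a different elementary substitute for the sharp Young inequality, based on $U^3$ energy.

## 4. Blocked sets are rare

**Lemma 3.** *For $\Lambda=L$ and for $\Lambda=P$, and for every $k\ge0$,*
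$$
\mathbb E\,b_k(\Lambda\cap S)\le 24\,\varepsilon\,\frac{(3\lambda)^k}{k!}.
$$

*Proof.* The empty set is never blocked, since $0\notin S$ and $n\ge2$. By (1), the expected number of good $k$-subsets is at most $\lambda^k/k!$. This suffices when $k\ge n/4$, since then $3^k\varepsilon\ge1$.

Assume therefore that $1\le k<n/4$. Then $n>4$ and $k+1<n/2$, so a blocked $k$-set has a further point of $\Lambda\cap S$ in its span. For $P$, this almost surely does not happen.

For $L$, we see that $k!\,b_k(L\cap S)$ is at most the number of tuples $x=(x_0,\dots,x_k)$ of distinct points of $L\cap S$ that have rank $k$. Lattice vectors have integer coordinates in a basis of $L$. Hence each such tuple satisfies a relation
$$
a_0x_0+\dots+a_kx_k=0,\qquad a\in\mathbb Z^{k+1},\quad \gcd(a_0,\dots,a_k)=1 .
$$
Fix $a$, and let $N_a$ be the number of these tuples that satisfy this relation. Put $h=\max_j|a_j|$, and choose $i$ with $|a_i|=h$. We claim that
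$$
\mathbb E N_a\le h^{-n}\operatorname{Vol}\Big\{(x_j)_{j\ne i}\in S^k:\ -\frac1{a_i}\sum_{j\ne i}a_jx_j\in S\Big\}. \tag{2}
$$

To prove this, choose $U\in GL_{k+1}(\mathbb Z)$ whose row number $0$ is $a$, which is possible because $a$ is primitive. The substitution $z=Ux$ is a rank-preserving bijection of $L^{k+1}$. It sends the tuples of rank $k$ satisfying the relation to the tuples $(0,z_1,\dots,z_k)$ with $z_1,\dots,z_k$ linearly independent. So (1) gives
$$
\mathbb EN_a\le\operatorname{Vol}\{(z_1,\dots,z_k):\ U^{-1}(0,z_1,\dots,z_k)\in S^{k+1}\}.
$$
By Cramer's rule, deleting row $i$ and column $0$ of $U^{-1}$ leaves a matrix of determinant $\pm a_i$. Thus the change of variables $(z_1,\dots,z_k)\mapsto(x_j)_{j\ne i}$ has Jacobian $h^n$, and (2) follows.

If $h\ge2$, we use only the consequence $\mathbb EN_a\le h^{-n}\lambda^k$.

Suppose $h=1$. Points of $S$ are nonzero, and distinct points of $S$ have nonzero sum and difference. So $N_a=0$ unless there are two distinct indices $p,q\ne i$ with $|a_p|=|a_q|=1$. In that case, fix the other $k-2$ variables in (2). Apply Lemma 2 to the variables $a_px_p$ and $a_qx_q$, with
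$$T=S\cup(-S),\qquad w=\sum_{j\ne i,p,q}a_jx_j.$$
This gives $\mathbb EN_a\le\varepsilon(2\lambda)^2\lambda^{k-2}=4\varepsilon\lambda^k$.

At most $(2h+1)^{k+1}\le(3h)^{k+1}$ vectors $a$ have a given value of $h$. Writing $s=n-k-1$ and summing over $a$, we obtain
$$
k!\,\mathbb E\,b_k(L\cap S)\le3^{k+1}\lambda^k\Big(4\varepsilon+\sum_{h\ge2}h^{-s}\Big).
$$
Since $s>n/2>2$, we have
$$\sum_{h\ge2}h^{-s}\le2^{2-s}\sum_{h\ge2}h^{-2}\le4\cdot2^{-n/2}\le4\varepsilon .$$
Hence $k!\,\mathbb E\,b_k(L\cap S)\le24\,\varepsilon\,(3\lambda)^k$. ∎

Lemma 3 plays the role of Schmidt's estimate [11, Theorem 3]. The derivation of (2) recovers the one-relation case of Rogers' formula [9]. Sorting relations by their largest coefficient follows Rogers and Schmidt [10, 11].

## 5. Proof of the theorem

Fix a Borel family $\mathcal A$, and let $F$ be as in Lemma 1. The inner sum in the definition of $F$ is a bounded Borel function of the good set $X$ alone. The term $X=\emptyset$ is a constant. Applying (1) for each size $|X|=1,\dots,n-1$ therefore gives
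$$
\mathbb EF(L\cap S)=\mathbb EF(P\cap S).
$$
By Lemmas 1 and 3, for both $\Lambda=L$ and $\Lambda=P$,
$$
\big|\mathbb P(\Lambda\cap S\in\mathcal A)-\mathbb EF(\Lambda\cap S)\big|
\le2\sum_{k\ge0}2^k\cdot24\,\varepsilon\,\frac{(3\lambda)^k}{k!}=48\,\varepsilon\,e^{6\lambda}.
$$
The triangle inequality yields $d_{TV}(L\cap S,P\cap S)\le96\,\varepsilon\,e^{6\lambda}$. The last assertion of the theorem holds because $\frac{\log2}{8}-\frac6{100}>\frac1{40}$. ∎

**Remark.** The bound is exponentially small for $\lambda\le cn$ with any fixed $c<(\log2)/48$, for example $c=1/70$. The constants improve if one quotes the sharp Young inequality of Beckner [1] and Brascamp–Lieb [2], in the form
$$
\iint f_1(x)f_2(y)f_3(x+y)\,dx\,dy\le(3/4)^{n/2}\,\|f_1\|_{3/2}\|f_2\|_{3/2}\|f_3\|_{3/2}
$$
for nonnegative functions on $\mathbb R^n$. This gives Lemma 2 with $\varepsilon=(3/4)^{n/2}$. The rest of the proof is unchanged and yields $d_{TV}\le96\,e^{6\lambda}(3/4)^{n/2}$, which allows $c=1/42$.
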